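\documentclass{appolb}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{Massive non-Abelian gauge bosons in front-form Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The front-form Hamiltonian of gauge bosons that receive a mass $\kappa$
from a Higgs field of constant modulus is derived for every compact gauge
group, to all orders, in terms of fields with free commutation relations.
The limit of this Hamiltonian that has been proposed for regulating QCD is
shown to have a linear small-$x$ divergence in sixth order. Multiplying
its four-gluon term by $k^2/(k^2+\kappa^2)$, and by no other function of
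the transverse momentum $k$, removes the power small-$x$ divergences from
all tree amplitudes. In these amplitudes the third polarization decouples
for $\kappa\to0$, the small-$x$ region included.
\end{abstract}

\section{Introduction}

Hamiltonians of gauge theories in the front form (FF) of
dynamics~\cite{Dirac} contain inverse powers of the momentum fractions $x$
that gauge bosons carry. The resulting divergences obstruct
renormalization~\cite{Wilson}. A boson mass $\kappa$ helps, because one
cutoff on $(k^{\perp2}+\kappa^2)/x$ then limits both $k^\perp$ and $x$.
G{\l}azek~\cite{G18} obtained such a mass from the Abelian Higgs
mechanism. In a limit that he calls massive, his Hamiltonian consists of
Soper's~\cite{Soper} and a free scalar field. He left two problems open.
One is the non-Abelian extension, for which he suggested a Higgs field of
constant modulus. The other is whether bosons of the third polarization,
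whose coupling is proportional to $\kappa/p^+$, decouple when $\kappa\to0$.

The Abelian effective Hamiltonian has since been computed in second
order~\cite{G20}, and a mass term for transverse gluons has been used in
low orders of QCD~\cite{GVGR,SGL}. The work closest to this article is
Ref.~\cite{G26}. It adds to QCD a gluon mass and an auxiliary scalar
octet, in a way that is not gauge invariant. Exchange of the scalar
cancels the $1/x^2$ singularity that the mass would leave in gluon
exchange, and the method is applied to second-order effective
Hamiltonians. The standard model, with its dynamical modulus, was
quantized in the FF in Ref.~\cite{SB}.

A constant modulus brings a difficulty that these theories do not have.
The phase field lives on a curved manifold, so its FF brackets depend on
the field~\cite{PF} and the usual Fock expansion does not apply. The
general remedy is a change to Darboux variables~\cite{FJ}. Such changes
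are made in low orders in light-cone supergravity~\cite{BKR}.

We obtain three results.
\begin{enumerate}
\item The constant-modulus theory is solved for its canonical variables,
for every compact group. The change of variables is unique, it exists up
to a sharp bound on the size of the field, and a quadratic recursion gives
all vertices. The Hamiltonian of Refs.~\cite{G18,Soper} is the case of
vanishing commutators.
\item In the massive limit, one additional four-gluon term makes every
tree amplitude a sum of products of simple poles in independent plus
momenta. Small-$x$ integrals are then at most logarithmic, and the third
polarization decouples from them.
\item The additional term is needed. Without it, the Hamiltonian is that
of Ref.~\cite{G26}, and a linear divergence occurs in order $g^6$.
\end{enumerate}
The last two results concern tree graphs, with no limit on the number of
legs. Loops are not treated. As in Ref.~\cite{G18}, we discard modes with
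$p^+=0$ and the surface terms that arise in deriving the Hamiltonian.

Section~\ref{LD} defines the theory and Sec.~\ref{FF} solves its
constraints. Section~\ref{CV} constructs the canonical variables.
The massive limit is described in Sec.~\ref{ML} and its small-$x$
behavior in Sec.~\ref{SX}. Section~\ref{C} concludes the article.

\section{Lagrangian density}
\label{LD}

Boson fields take values in the Lie algebra of a compact group,
$X=iX^aT^a$, with invariant product $X\cdot Y=X^aY^a$. In the non-Abelian
case we scale the product so that the inequality $|[X,Y]|\le|X||Y|$ is
sharp. For $SU(N_c)$ this is the usual convention
${\rm Tr}\,T^aT^b=\delta^{ab}/2$. The fermions, called quarks, belong to a
faithful representation, and a sum over flavors is understood. We use
$x^\pm=x^0\pm x^3$, $\partial^\pm=2\partial/\partial x^\mp$, $i=1,2$, and
\begin{equation}
D_\mu=\partial_\mu+gA_\mu\ ,\qquad
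F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+g[A_\mu,A_\nu]\ .
\end{equation}

\subsection{Phase field $U$}

A matrix Higgs field of constant modulus $v$ is proportional to $vU^{-1}$,
where $U$ belongs to the group. Put
\begin{equation}
\kappa=gv\ ,\quad \lambda=1/v\ ,\quad U=e^{\lambda B}\ ,\quad
b_\mu=\lambda^{-1}U^{-1}\partial_\mu U\ .
\end{equation}
With a suitable normalization of $v$, the Lagrangian density
is~\cite{KG}
\begin{equation}
\label{L}
\cL=\bar\psi(i\gamma^\mu D_\mu-m)\psi-\tfrac14F_{\mu\nu}\cdot F^{\mu\nu}
+\half(\kappa A_\mu-b_\mu)\cdot(\kappa A^\mu-b^\mu)\ .
\end{equation}
For an Abelian group, $b_\mu=\partial_\mu B$.

\subsection{Two choices of gauge}

The density (\ref{L}) is invariant under
\begin{equation}
\psi\to V\psi\ ,\quad U\to UV^{-1}\ ,\quad
A_\mu\to VA_\mu V^{-1}-g^{-1}(\partial_\mu V)V^{-1}\ .
\end{equation}
The choice $V=U$ removes $b_\mu$ and displays Yang--Mills bosons of mass
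$\kappa$. A solution of $\partial^+V=gVA^+$ instead gives $A^+=0$. We work
in the second gauge.

\section{Calculation of the FF Hamiltonian}
\label{FF}

\subsection{Constraint equations}

Let $\psi_\pm=\Lambda_\pm\psi$ with $\Lambda_\pm=\gamma^0\gamma^\pm/2$,
$j^{\mu a}=\bar\psi\gamma^\mu T^a\psi$, and $\Pi=-i\alpha^iD_i+\beta m$.
For $A^+=0$, after one partial integration,
\begin{align}
\cL={}&\psi_+^\dagger i\partial^-\psi_+
+\half\partial^+A_i\cdot\partial^-A_i+\half b^+\cdot b^- \nonumber\\
&+\psi_-^\dagger i\partial^+\psi_- -\psi_+^\dagger\Pi\psi_-
-\psi_-^\dagger\Pi\psi_+-\half F_{12}^2-\half(\kappa A_i-b_i)^2
\nonumber\\
&+\tfrac18(\partial^+A^-)^2
+\half A^-\cdot(D_i\partial^+A_i-\kappa b^+-gj^+)\ .
\label{L+}
\end{align}
Variation of $\psi_-^\dagger$ gives $i\partial^+\psi_-=\Pi\psi_+$.
Variation of $A^-$ gives
\begin{equation}
\label{E}
E\equiv\half\partial^+A^-=\partial_iA_i-\frac{\kappa}{\partial^+}b^+
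+\frac{g}{\partial^+}\rho\ ,\qquad \rho=[A_i,\partial^+A_i]-j^+\ .
\end{equation}

\subsection{Hamiltonian density}

The last line of Eq.~(\ref{L+}) equals
$\half E^2+\half A^-\cdot\partial^+E$, which is equivalent to
$-\half E^2$. Hence $\cL$ is the first line of Eq.~(\ref{L+}) minus
\begin{equation}
\label{H}
\cH=\half E^2+\half F_{12}^2+\half(\kappa A_i-b_i)^2
+\psi_+^\dagger\Pi\frac1{i\partial^+}\Pi\psi_+\ .
\end{equation}
The first line is linear in $\partial^-$, so
$P^-=\int dx^-d^2x^\perp\,\cH$. That line also fixes the commutators. They
are free for $\psi_+$ and $A_i$. They are not free for $B$, because
$b^+\cdot b^-$ contains all even powers of $B$.

\section{Canonical variables for the phase field}
\label{CV}

Fix $x^\perp$, put $z=x^-/2$, and denote $\partial^+$ by a prime. Let
$\cB$ be the Banach space of absolutely continuous functions $B(z)$ with
\begin{equation}
\|B\|=\int dz\,|B'|<\infty\ ,\qquad B(+\infty)=-B(-\infty)\ .
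\end{equation}
This boundary condition corresponds to the inverse of $\partial^+$ used in
Ref.~\cite{G18}. For $0\le t\le\lambda$ and $U=e^{tB}$ one has
\begin{equation}
\label{S}
U^{-1}\delta U=t\,e^{-t\ad B/2}\,S\,\delta B\ ,\qquad
S=\frac{\sinh(t\ad B/2)}{t\ad B/2}\ .
\end{equation}
The matrix $S$ is symmetric and even in $B$, and $SB=B$. For $t|B|\le\pi$
its eigenvalues lie between $2/\pi$ and $1$. For a variation $X\in\cB$ of
$B$, define
\begin{equation}
\theta_t(X)=\int dz\ SB'\cdot SX\ ,\qquad L_t=\int dz\,|SB'|\ .
\end{equation}
Then $\int dz\,b^+\cdot b^-=\theta_\lambda(\partial^-B)$, the form
$\theta_0$ is that of a free field, and $tL_t$ is the length of the path
$U(z)$. Let
\begin{equation}
\cD_t=\{B\in\cB:\ t\sup|B|<\pi\ ,\ tL_t<2\pi\}\ .
\end{equation}

We prove the following. {\it There is exactly one analytic map
$\phi\mapsto B=\phi+O(\phi^2)$ of the ball $\lambda\|\phi\|<2\pi$ into
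$\cB$ that turns $\theta_\lambda$ into $\theta_0$, so that
\begin{equation}
\label{free}
\int dz\ b^+\cdot b^-=\int dz\ \partial^+\phi\cdot\partial^-\phi\ .
\end{equation}
It is a bijection onto $\cD_\lambda$ with an analytic inverse, and
$|b^+|=|\partial^+\phi|$ pointwise. For a non-Abelian group, no canonical
variables can cover all paths of length up to and including $2\pi$.}

\subsection{Inversion of the two-form}

Let $\omega_t$ be the exterior derivative of $\theta_t$. Such forms are
known on loop spaces~\cite{MP}. Write $J=U^{-1}U'$,
$\xi=U^{-1}\delta_XU$ and $\eta=U^{-1}\delta_YU$. The identities
$\delta_XJ=\xi'+[J,\xi]$ and $\delta_X\eta-\delta_Y\xi=-[\xi,\eta]$ give
\begin{equation}
\label{omega}
\omega_t(X,Y)=\frac2{t^2}\int dz\,(\xi'+\half[J,\xi])\cdot\eta
=2\int dz\ \nabla(SX)\cdot SY\ .
\end{equation}
There is no surface term, because $\xi\cdot\eta=t^2SX\cdot SY$ has equal
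values at the two ends. The second expression follows by conjugation with
$M=e^{tB/2}$. In it, $\nabla=\partial_z+\ad\Omega$ and
\begin{equation}
\label{Om}
\Omega=\half(M^{-1}M'-M'M^{-1})=-\frac t2\tanh(t\ad B/4)\,SB'\ .
\end{equation}
In the same way, $\delta_X|J|^2=2J\cdot(\xi'+\half[J,\xi])$ gives
\begin{equation}
\label{dl}
\delta_X|SB'|^2=2\,SB'\cdot\nabla(SX)\ .
\end{equation}

Suppose $B\in\cD_t$ and put $\ell=tL_t<2\pi$. Only the Lie algebra
matters, so we may take $U$ in the simply connected group. Geodesics in
that group are minimal up to their first conjugate point~\cite{Cr}.
Thus the distance from $1$ to $e^Y$ is $|Y|$ whenever $|Y|<2\pi$. Follow
$U$ from $z$ to $+\infty$, and then $U^{-1}$ from $-\infty$ to $z$. This
path is continuous, has length $\ell$, and joins $e^{tB(z)}$ to
$e^{-tB(z)}$. Therefore $2t|B(z)|\le\ell$, and Eq.~(\ref{Om}) implies
\begin{equation}
\label{apriori}
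t\sup|B|\le\frac\ell2\ ,\qquad
\int dz\,|\Omega|\le\gamma\equiv\frac\ell2\tan\frac\ell8<\pi\ .
\end{equation}

The orthogonal matrix $h(z)$ defined by $\nabla h=0$ and $h(-\infty)=1$
turns every vector by an angle of at most $\gamma$. Hence
$|[1+h(\infty)]Y|\ge2\cos(\gamma/2)|Y|$. For integrable $u(z)$, the
equation $\nabla Y=u$ has exactly one solution in $\cB$, namely
\begin{align}
Y(z)&=h(z)\Big[Y_0+\int_{-\infty}^zh^{-1}u\Big]\ ,\nonumber\\
[1+h(\infty)]\,Y_0&=-h(\infty)\int_{-\infty}^{\infty}h^{-1}u\ .
\end{align}
So $\nabla^{-1}$ exists and depends analytically on $t$ and $B$. It is
uniformly bounded as long as $\ell$ stays away from $2\pi$.

\subsection{Construction of the map}

We use Moser's method~\cite{Moser}. Let $B$ depend on $t$ according to
\begin{equation}
\label{flow}
\frac{dB}{dt}=X_t\equiv-S^{-1}\nabla^{-1}(\dot SB')\ ,\qquad
B|_{t=0}=\phi\ ,
\end{equation}
where the dot means $\partial/\partial t$ at fixed $B$. This is an
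ordinary differential equation in $\cB$ with an analytic right-hand side.
By Eq.~(\ref{dl}),
\begin{equation}
\frac d{dt}|SB'|^2=2\,SB'\cdot[\dot SB'+\nabla(SX_t)]=0\ .
\end{equation}
Thus $|SB'|=|\phi'|$, and $L_t=L$ is constant.

If $\lambda L<2\pi$, the bounds (\ref{apriori}) hold with
$\ell\le\lambda L$ for all $t\le\lambda$, and $\|B\|\le\pi L/2$. Then
$X_t$ stays bounded and the solution cannot reach the boundary of
$\cD_t$. It therefore exists on all of $[0,\lambda]$. The same holds
backwards from any point of $\cD_\lambda$. The flow is thus an analytic
bijection of the ball onto $\cD_\lambda$, with an analytic inverse.

Since $S$ and $\dot S$ commute, Eq.~(\ref{omega}) gives
$\omega_t(X_t,\cdot)=-\dot\theta_t$. By Cartan's formula, the derivative
of $\theta_t$ along the flow is
\begin{equation}
\dot\theta_t+\omega_t(X_t,\cdot)+\delta[\theta_t(X_t)]
=\delta[\theta_t(X_t)]\ .
\end{equation}
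It remains to show that $\theta_t(X_t)=0$. First,
$\theta_t(B)=\int dz\,B'\cdot B=0$. Next, $t^2\theta_t$ depends only on
$tB$ and its variation, so
$t\dot\theta_t=\omega_t(B,\cdot)-2\theta_t$. Consequently,
\begin{equation}
\label{Z}
\omega_t(Z,\cdot)=2\theta_t\ ,\qquad Z=B+tX_t\ .
\end{equation}
Evaluation on $Z$ gives $\theta_t(Z)=0$, and hence $\theta_t(X_t)=0$.
This proves Eq.~(\ref{free}).

\subsection{Uniqueness and size of the domain}

Near zero, two maps with the stated properties differ by a map $Q$ that
preserves $\theta_0$. It then preserves $\omega_0$ and the vector field
$Z=\phi$ determined by Eq.~(\ref{Z}) at $t=0$. So $Q(s\phi)=sQ(\phi)$ for
$0<s\le1$, and the limit $s\to0$ gives $Q(\phi)=\phi$. By analyticity the
two maps agree on the ball.

In a non-Abelian group, the $SU(2)$ subgroup of a longest root is a
totally geodesic sphere of radius 2. Let $\lambda B(z)$ run over a half
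circle of radius $\pi$ about the origin of its algebra. Then $U(z)$ runs
over half of a great circle, of length $2\pi$. The unit tangent is
parallel along the path and defines a nonzero $X\in\cB$ with
$\nabla(SX)=0$. The form $\omega_\lambda$ is degenerate at this boundary
point of $\cD_\lambda$, so no regular change of variables can turn it into
$\omega_0$. This completes the proof.

\subsection{Vertices of all orders}

Let $K=U^{-1}\,t\,dU/dt=U^{-1}\delta_ZU$ and
$J_\mu=U^{-1}\partial_\mu U$. Equation~(\ref{Z}) and the Maurer--Cartan
identity read
\begin{equation}
K'+\half[J,K]=J\ ,\qquad t\,\frac{dJ_\mu}{dt}=\partial_\mu K+[J_\mu,K]\ .
\end{equation}
Insert $K=\sum t^nK^{(n)}$ and $J_\mu=\sum t^nb_\mu^{(n)}$, so that
$b_\mu=\sum\lambda^{n-1}b_\mu^{(n)}$. One finds $K^{(1)}=\phi$,
$b^{(1)}_\mu=\partial_\mu\phi$ and, for $n\ge2$,
\begin{align}
b^{+(n)}&=\frac1{2(n-1)}\sum_{l=1}^{n-1}[b^{+(n-l)},K^{(l)}]\ ,
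\label{r1}\\
\partial^+K^{(n)}&=(2-n)\,b^{+(n)}\ ,\label{r2}\\
b_i^{(n)}&=\frac1n\Big(\partial_iK^{(n)}
+\sum_{l=1}^{n-1}[b_i^{(n-l)},K^{(l)}]\Big)\ .\label{r3}
\end{align}
The integration constants in Eq.~(\ref{r2}) carry $p^+=0$. They follow
from $U(+\infty)=U(-\infty)^{-1}$, which implies
$K(+\infty)=-(UKU^{-1})(-\infty)$. In particular, $K^{(2)}=0$. The first
terms are
\begin{align}
b^+={}&\partial^+\phi-\frac\lambda2[\phi,\partial^+\phi]
+\frac{\lambda^2}8[\phi,[\phi,\partial^+\phi]]+O(\lambda^3)\ ,\\
b_i={}&\partial_i\phi-\frac\lambda2[\phi,\partial_i\phi]
+\frac{\lambda^2}6[\phi,[\phi,\partial_i\phi]]\nonumber\\
&-\frac{\lambda^2}{24}\frac{\partial_i}{\partial^+}
[\phi,[\phi,\partial^+\phi]]+O(\lambda^3)\ .
\end{align}
The last displayed term, nonlocal in $x^-$, would be missed if one
assigned free commutators to $B$.

\subsection{Quantization}

By Eq.~(\ref{free}), the fields $\psi_+$, $A_i$ and $\phi$ all have free
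kinetic terms. Each color component thus has the Fock expansion of
Ref.~\cite{G18}. In particular,
\begin{equation}
\phi^a=\int_{p^+>0}\frac{dp^+d^2p^\perp}{2p^+(2\pi)^3}
\left(-ia^a_{p3}e^{-ipx}+ia^{a\dagger}_{p3}e^{ipx}\right)
\end{equation}
describes the third polarization. The flow (\ref{flow}) acts at fixed
$x^\perp$ and commutes with translations and rescalings of $x^-$. So
$\phi$ is a scalar under the seven kinematic FF symmetries.

Equations (\ref{E}), (\ref{H}) and (\ref{r1})--(\ref{r3}), with
$\lambda=g/\kappa$ and normal ordering, give the Hamiltonian of the
constant-modulus theory to all orders in $g$.

\section{Hamiltonian in the massive limit}
\label{ML}

The exact Hamiltonian contains the term
$\half gA_i\cdot[\phi,\partial_i\phi]$ and $\phi^4$ terms proportional to
$g^2/\kappa^2$. It does not tend to that of QCD when $\kappa\to0$, in
agreement with the known discontinuity of massive Yang--Mills
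theory~\cite{vDV}.

In Ref.~\cite{G18} the Higgs field has its own charge, and the massive
limit sends $v\to\infty$ at fixed $g$ and $\kappa$. Non-Abelian gauge
symmetry does not allow a separate charge. One can nevertheless send
$\lambda=1/v$ to zero in Eq.~(\ref{H}), at the cost of that symmetry. Then
$b_\mu=\partial_\mu\phi$. Define
\begin{equation}
e=\partial_iA_i-\kappa\phi\ ,\qquad c=\partial_1A_2-\partial_2A_1\ ,
\qquad N=[A_1,A_2]\ ,
\end{equation}
and consider the densities
\begin{align}
\cH_f={}&\half\Big(e+\frac g{\partial^+}\rho\Big)^2
+\half c^2+g\,c\cdot N+\half g^2N\cdot fN\nonumber\\
&+\half(\kappa A_i-\partial_i\phi)^2
+\psi_+^\dagger\Pi\frac1{i\partial^+}\Pi\psi_+\ .
\label{Hf}
\end{align}
Here $f$ is a real even function of
\begin{equation}
\label{k}
k=q^\perp-(q^+/P^+)\,P^\perp\ ,
\end{equation}
where $q$ is the momentum carried by $N$ and $P$ is the total momentum of
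the state. Since $P^+$ and $P^\perp$ are conserved and $k$ is boost
invariant, a function of $k^2$ preserves the seven kinematic symmetries.
From now on we set $P^\perp=0$.

The limit $\lambda\to0$ gives $f=1$. Up to the sign of $\phi$, this is
Eq.~(21) of Ref.~\cite{G26}. We propose instead
\begin{equation}
\label{fs}
f=f_*=\frac{k^2}{k^2+\kappa^2}\ .
\end{equation}

The motivation comes from Eq.~(\ref{H}). Let $W_i=\kappa A_i-b_i$. The
boson energy is a sum of squares of $E$, $W_1$, $W_2$ and $F_{12}$. In the
exact theory, $W_i=0$ makes $A_i$ a pure gauge and implies $F_{12}=0$.
So there are three conditions for three fields to meet in compensating a
large $\rho/p^+$. At $\lambda=0$, the condition $W_i=0$ leaves
$F_{12}=gN$, and there are four. The factor $f_*$ restores the count.
Indeed, the curl of $W_i$ is $\kappa c$, so the boson part of $\cH_{f_*}$
is equivalent to
\begin{equation}
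\half E^2+\half(\partial_iW_i)\cdot\frac1{k^2}(\partial_jW_j)
+\half(c+gf_*N)\cdot\frac1{f_*}(c+gf_*N)\ .
\end{equation}
This also shows that the classical boson energy remains non-negative.

\section{Small-$x$ singularities}
\label{SX}

By a tree amplitude we mean a connected, amputated Green function in the
tree approximation, with $n\ge4$ legs, on or off the mass shell. Call a
function {\it regular} if it is a polynomial in momenta, masses, external
wave functions, external $1/p^+$, factors $f_*$, and the covariant factors
$1/(q^2-\kappa^2)$ and $1/(q^2-m^2)$ of internal lines.

We prove that {\it for $f=f_*$ every tree amplitude has the form
\begin{equation}
\label{T}
T=\sum_I R_I\prod_{l\in I}\frac1{q_l^+}\ ,
\end{equation}
where each $R_I$ is regular and each $I$ is a set of at most $n-3$
internal lines whose momenta $q_l^+$ are linearly independent functions of
the external ones.}

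\subsection{Rules for tree graphs}

The quadratic part of Eq.~(\ref{Hf}) describes independent fields $A_1$,
$A_2$ and $\phi$ of mass $\kappa$. The interactions contain no
$\partial^-$. The sum over $x^+$-orderings therefore gives Feynman graphs
with boson propagators $id$, where $d=1/(q^+q^--k^2-\kappa^2)$.
Quark exchange and the instantaneous quark term add up to the covariant
Dirac propagator~\cite{KS}, as one sees by restoring $\psi_-$. With
$a=(1/\partial^+)e$, the cubic vertices are
\begin{equation}
\label{V}
-g\,a\cdot[A_i,\partial^+A_i]\ ,\qquad g\,c\cdot[A_1,A_2]\ ,\qquad
g\,a\cdot j^+\ ,\qquad g\,A_i\cdot j^i\ .
\end{equation}

Each of the two remaining quartic terms can be absorbed in a line.
Between two factors $(1/\partial^+)\rho$, exchange of $e$ contributes
$-ig^2(k^2+\kappa^2)d$ and the quartic term contributes $-ig^2$. Between
two factors $N$, the corresponding contributions are $-ig^2k^2d$ and
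$-ig^2f$. The sums are proportional to
\begin{align}
(k^2+\kappa^2)\,d+1&=q^+q^-d\ ,\label{ee}\\
k^2d+f&=f_*\,q^+q^-d+(f-f_*)\ .\label{cc}
\end{align}
Equation~(\ref{ee}) is the cancellation known from massive QED and used in
Ref.~\cite{G26}. For $f=f_*$, Eq.~(\ref{cc}) supplies a second one.
All graphs are now cubic. Up to constant phases, their boson lines are
\begin{align}
\langle aa\rangle&=q^-d/q^+\ ,&\langle aA_i\rangle&=k_id/q^+\ ,&
\langle A_iA_j\rangle&=\delta_{ij}d\ ,\nonumber\\
\langle ac\rangle&=0\ ,&\langle cA_i\rangle&=\epsilon_{ij}k_jd\ ,&
\langle cc\rangle&=f_*q^+q^-d\ .
\label{lines}
\end{align}
A leg $\partial^+A_i$ adds a factor $q^+$.

Mark one leg of each vertex in Eq.~(\ref{V}). In the first vertex mark
$\partial^+A_i$, and in the second mark $c$. In the last two mark one leg
$\psi_+$ or $\psi_+^\dagger$. This is possible because $j^+$ contains
$\psi_+^\dagger\psi_+$, and $j^i$ splits into a term with
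$\psi_+^\dagger\psi_-$ and a term with $\psi_-^\dagger\psi_+$.

An internal line with $\mu=0$, $1$ or $2$ marked ends equals
$(q^+)^{\mu-1}$ times a regular function. For bosons this is read from
Eq.~(\ref{lines}). For quarks it holds because the Dirac propagator is
regular and its component $\langle\psi_+\psi_+^\dagger\rangle$ is
$iq^+\Lambda_+/(q^2-m^2)$. If $m(w)$ is the leg marked at vertex $w$,
every graph therefore equals
\begin{equation}
\label{graph}
R\ \frac{\prod_wq^+_{m(w)}}{\prod_lq_l^+}\ ,
\end{equation}
with regular $R$. The products run over $n-2$ vertices and $n-3$ internal
lines.

\subsection{Reduction to independent simple poles}

In Eq.~(\ref{graph}), cancel the denominator of every internal line that
carries a mark. The set $I$ of remaining denominators consists of the
unmarked lines. Cutting the lines in $I$ splits the tree into pieces.
Call a piece {\it closed} if it has no external leg of the whole graph.

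A closed piece with $s$ vertices has $s-1$ interior lines, and these carry
all its $s$ marks. Some interior line is thus marked twice. So {\it for
each closed piece, the numerator contains the plus momentum of a line
interior to that piece.}

Choose a closed piece. By momentum conservation, its numerator factor is a
signed sum of plus momenta of cut lines attached to it. In each term of
that sum one denominator cancels. The corresponding line leaves $I$, and
the piece joins a neighbor. The joined piece is closed only if the
neighbor was closed, and then it inherits the neighbor's unused numerator
factor. The property in italics is preserved and $I$ has become smaller.

After finitely many steps no term has a closed piece. Every piece then has
an external leg, whose momentum can balance any values assigned to the cut
lines. The momenta $q_l^+$ with $l\in I$ are thus independent, which
proves Eq.~(\ref{T}).

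\subsection{Decoupling of the third polarization}

Following Ref.~\cite{G26}, multiply each cubic vertex by a regulating
factor $r_w$, and regulate each quartic term as two vertices joined by a
line. The graph (\ref{graph}) is then multiplied by $\prod_wr_w$. Let
$x_w$ be the ratio of the smallest to the largest $|p^+|$ at $w$. We only
assume that
\begin{equation}
0\le r_w\le\min(1,x_w/\epsilon)\ ,\qquad
\epsilon=\kappa^2/(2\Delta^2)\ ,
\end{equation}
where $\Delta\gg\kappa$ is the cutoff. The exponential factors of
Refs.~\cite{G18,G26} obey this bound when $m\ge\kappa$.

Let the external momenta vary in a bounded set on which the external
$|p^+|$ and the covariant denominators are bounded away from zero. This
excludes physical poles but allows internal $q^+$ to vanish. On such a set
all $R_I$ are bounded. We integrate over the plus momenta; the other
components may be fixed or may depend on them.

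Passing through a vertex multiplies $|q^+|$ by no less than $x_w$.
Starting from an external leg, one finds $\prod_wx_w\le C|q_l^+|$ for
every line $l$. For $0<\nu\le1$ and nonempty $I$, it follows that
\begin{equation}
\prod_wr_w\le\prod_w(x_w/\epsilon)^\nu
\le C\,\epsilon^{-(n-2)\nu}\prod_{l\in I}|q_l^+|^{\nu/|I|}\ .
\end{equation}
The $q_l^+$ with $l\in I$ can be taken among the integration variables.
A term of Eq.~(\ref{T}) thus contributes at most
$C\epsilon^{-(n-2)\nu}\nu^{-|I|}$. The choice $\nu=1/\ln(1/\epsilon)$
yields
\begin{equation}
\label{log}
\int d^{n-1}p^+\,|T|\le C\ln^{n-3}(\Delta/\kappa)\ .
\end{equation}
No power divergence occurs, whatever the relative rates at which the
momenta $q_l^+$ vanish.

Now let $\kappa\to0$, assuming that the above conditions hold uniformly
and that $|k|$ is bounded away from zero on internal boson lines. The
field $\phi$ enters the vertices only through $e$, with a factor $\kappa$.
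For a graph with $s$ external $\phi$ quanta, $R$ is therefore $\kappa^s$
times a smooth function of $\kappa^2$. At $\kappa=0$ one has $f_*=1$, and
the rules are those of QCD. The reduction to simple poles does not involve
$R$, so it applies equally to $R(\kappa)-R(0)$. Hence
\begin{align}
\int d^{n-1}p^+\,|T|&\le C\kappa^s\ln^{n-3}(\Delta/\kappa)\ ,&&s\ge1\ ,
\label{d1}\\
\int d^{n-1}p^+\,|T-T_{\rm QCD}|&\le C\kappa^2\ln^{n-3}(\Delta/\kappa)\ ,
&&s=0\ .\label{d2}
\end{align}
Here $T_{\rm QCD}$ is the massless amplitude with the same factors $r_w$,
and $C$ depends on neither $\kappa$ nor $\Delta$. These bounds include the
region $q^+\ll\kappa$ singled out in Ref.~\cite{G18}. They hold for
Abelian groups as well.

\subsection{Necessity of the factor $f_*$}

Let the group be non-Abelian. We show that {\it if $f(k)\ne f_*(k)$ at
some $k\ne0$, an amplitude of order $g^6$ has a linear small-$x$
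divergence.}

Consider scattering of four quarks of different flavors. Quark $r$ loses
momentum $q_r$, with transverse part $k_r$, and $\sum q_r=0$. If its
initial transverse momentum is $k_r/2$, then $P^\perp=0$ and the point
$q_r^\pm=0$ lies on the mass shell. We work near that point, at fixed
$k_r$.

The amplitudes for $f$ and $f_*$ differ only in the graph that attaches
one quartic vertex to the four quarks. The poles of this graph come from
the four lines $\langle aA_i\rangle$. Let $\tau_r$ be the matrix element
of $j^+$ for quark $r$, regarded as a vector in the Lie algebra. Up to a
nonzero constant,
\begin{equation}
\label{diff}
T_f-T_{f_*}=g^6\,\frac{\cC+O(q^+)}{\prod_{r=1}^4q_r^+(k_r^2+\kappa^2)}\ ,
\end{equation}
where
\begin{align}
\cC={}&[\tau_1,\tau_2]\cdot[\tau_3,\tau_4]\ (k_1\times k_2)(k_3\times k_4)\
(f-f_*)(k_1+k_2)\nonumber\\
&+(2\leftrightarrow3)+(2\leftrightarrow4)\ .
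\label{cC}
\end{align}
Take $\tau_1=\tau_3=X$ and $\tau_2=\tau_4=Y$ with $[X,Y]\ne0$. Take also
$k_2=k-k_1$, $k_3=-k-k_1$ and $k_4=k_1$. The last two terms vanish, and
\begin{equation}
\cC=|[X,Y]|^2\,(k_1\times k)^2\,[f(k)-f_*(k)]\ .
\end{equation}
For generic $k_1$ this is not zero, and no covariant denominator vanishes
in any graph. Since $\cC$ is multilinear and the quark color matrix
elements span the algebra, $\cC\ne0$ for some color states.

Integrate over $q_1^+$, $q_2^+$ and $q_3^+$ near zero, with a cutoff
$|q^+|>\delta$ on all internal lines of the cubic graphs. By
Eq.~(\ref{T}), $T_{f_*}$ contributes $O(|\ln\delta|^3)$. So does the term
$O(q^+)$ in Eq.~(\ref{diff}), which leaves three independent poles. In the
term with $\cC$, extending the integration to all $q_r^+$ changes the
result at most by logarithms. That term is then proportional to
\begin{equation}
\int_{|Q|>\delta}dQ\ \sigma(Q)^2\ ,\qquad
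\sigma(Q)=\int_{|q|,\,|Q-q|>\delta}\frac{dq}{q\,(Q-q)}\ ,
\end{equation}
where $Q=q_1^+ +q_2^+$ and we used $\sigma(-Q)=\sigma(Q)$. For $Q>2\delta$
one has $\sigma=-(2/Q)\ln[(Q+\delta)/(Q-\delta)]$. The integral is finite
and positive, and by scaling it is a constant times $1/\delta$. This
proves the statement. For $f=1$, the divergence is proportional to
$g^6\kappa^2/[(k^2+\kappa^2)\,\delta]$.

The total momentum in Eq.~(\ref{k}) cannot be avoided by choosing another
quartic term. Suppose one adds to $\cH_{f=1}$ a boost-invariant vertex for
four fields $A_i$ or $\phi$ that depends only on its own legs. Put
$q_r^+=\zeta y_r$ with $\sum y_r=0$, and let $\zeta\to0$. To cancel the
singularity $\zeta^{-4}$ in Eq.~(\ref{diff}), the contraction of this
vertex with the four vectors $(ik_r,\pm\kappa)$ must be a fixed multiple
of $\cC$.

Under the boost $k_r\to k_r+y_ru$ the vertex does not change, so the
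contraction is a polynomial in $u$. But the first term of Eq.~(\ref{cC})
has the irreducible denominator $[k_1+k_2+(y_1+y_2)u]^2+\kappa^2$. It does
not divide the numerator, which is a product of two factors of first
degree in $u$. For generic momenta it does not occur in the other two
terms. So $\cC$ is not a polynomial in $u$, and the cancellation is
impossible.

\section{Conclusion}
\label{C}

The construction of Ref.~\cite{G18} extends to every compact gauge group.
The Hamiltonian is given by Eq.~(\ref{H}), and
Eqs.~(\ref{r1})--(\ref{r3}) express it in canonical variables to all
orders. Its vertices contain inverse powers of $\kappa$, so it does not by
itself regulate QCD.

For that purpose one can use the quartic density (\ref{Hf}) with $f=f_*$.
It differs from the density of Ref.~\cite{G26} by the single term
\begin{equation}
-\frac{g^2}2\,[A_1,A_2]\cdot\frac{\kappa^2}{k^2+\kappa^2}\,[A_1,A_2]\ .
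\end{equation}
This term leaves the second-order results for quarks unchanged and
vanishes at $\kappa=0$. With it, tree amplitudes of all orders are free of
power small-$x$ divergences and approach those of QCD at the rates
(\ref{d1}) and (\ref{d2}). The price is its dependence on the total
momentum of the state.

The proof of Eq.~(\ref{T}) uses the tree structure of the graphs, and the
estimates use bounded minus momenta. Both assumptions fail in loops. The
counterterms that loops require, and decoupling of the third polarization
in loops, remain to be determined.

\end{document}
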